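# Properly coloured and rainbow spanning subgraphs: the spectral radius replaces the maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an $n$-vertex graph with maximum degree $\Delta$. Böttcher, Kohayakawa and Procacci proved that, for $k\le cn/\Delta^2$, every locally $k$-bounded edge-colouring of $K_n$ contains a properly coloured copy of $G$, and every globally $k$-bounded one contains a rainbow copy. We replace $\Delta^2$ by $\lambda^2$ in the first statement and by $\max\{\lambda^2,\bar d\Delta\}$ in the second, where $\lambda$ is the spectral radius and $\bar d$ is the average degree. This holds for a class of graphs that includes all those with $\Delta\le c\sqrt n$. The first bound is optimal up to a factor $O(\ln^3 n)$ for every graph in the class. For spanning trees with $\Delta\le c\sqrt n$ we obtain the optimal order $n/\Delta$ in both problems. For graphs with $r\le cn^{4/3}$ cherries we improve the bound $n/r^{3/4}$ of Sudakov and Volec to $n/r^{2/3}$, and the exponent $2/3$ is optimal.

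## 1. Introduction

An edge-colouring of $K_n$ is *locally $k$-bounded* if each colour appears at most $k$ times at each vertex. It is *globally $k$-bounded* if each colour appears at most $k$ times in total. A subgraph is *properly coloured* if intersecting edges have different colours, and *rainbow* if all its edges have different colours. A *cherry* is a path with two edges.

Let $G$ be an $n$-vertex graph containing a cherry. Let $k_{\rm pr}(G)$ be the largest $k$ such that every locally $k$-bounded colouring of $K_n$ contains a properly coloured copy of $G$. Let $k_{\rm rb}(G)$ be the largest $k$ such that every globally $k$-bounded colouring contains a rainbow copy.

### 1.1 Previous results

Improving on Alon, Jiang, Miller and Pritikin [1], Böttcher, Kohayakawa and Procacci [3] proved
$$k_{\rm pr}(G)\ge\Big\lfloor \frac{n-2}{22.4\,\Delta^2}\Big\rfloor,\qquad k_{\rm rb}(G)\ge\Big\lfloor \frac{n}{51\,\Delta^2}\Big\rfloor .$$
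Sudakov and Volec [11] settled a conjecture of Shearer by proving that a graph with at most $r$ cherries satisfies
$$k_{\rm pr}(G)\ge\Big\lfloor \frac{n}{560\,r^{3/4}}\Big\rfloor,\qquad k_{\rm rb}(G)\ge\Big\lfloor \frac{n}{1512\,r^{3/4}}\Big\rfloor .$$

They also showed that $n/\Delta^2$ is the best possible order for a bound in terms of $\Delta$ alone. Moreover, for $3\mid n$ they gave a locally $3$-bounded, globally $9$-bounded colouring with no properly coloured spanning tree of radius two. Such trees can have $\Delta=O(\sqrt n)$, or $O(n^{4/3})$ cherries. They asked whether $n/r^{3/4}$ is optimal when $r\ll n^{4/3}$, and whether $n/\Delta^2$ can be improved for spanning trees with $\Delta\ll\sqrt n$.

To our knowledge these remain the best general bounds. Later work treats other host graphs, for example [9], or assumes more about the colouring. In particular, the rainbow spanning tree theorem of [2] requires the colouring of $K_n$ itself to be proper.

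### 1.2 New results

Write $d(v)$ for degrees, $\bar d$ for the average degree, and $\lambda$ for the largest eigenvalue of the adjacency matrix $A$. Put
$$q(u)=\sum_{v\sim u}d(v),\qquad q=\max_u q(u).$$
All graphs have at least one edge. We use the standard inequalities
$$1\le\Delta\le\lambda^2\le q\le\Delta^2,\qquad \bar d\le\lambda,\qquad \sum_v d(v)^2\le\lambda^2n .$$

**Theorem 1.** *There is an absolute constant $c>0$ such that the following holds. Let $G$ be an $n$-vertex graph with $q\le cn$ and $\Delta\le cn/\ln^3n$.*

*(a) If $k\le cn/\lambda^2$, then every locally $k$-bounded colouring of $K_n$ contains a properly coloured copy of $G$.*

*(b) If $k\le cn/\max\{\lambda^2,\bar d\Delta\}$, then every globally $k$-bounded colouring of $K_n$ contains a rainbow copy of $G$.*

Both hypotheses on $G$ hold when $\Delta$ is at most a small multiple of $\sqrt n$. So, up to constants, Theorem 1 contains both bounds from [3] stated above. Every tree has $q\le n-1$, so the radius-two example shows that the hypothesis $q\le cn$ cannot be dropped.

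**Corollary 2.** *There is an absolute $c'>0$ such that both conclusions of Theorem 1 hold whenever $G$ is $d$-degenerate, $\Delta\le c'\sqrt n$ and $k\le c'n/(d\Delta)$.*

In particular, $k$ may have order $n/\Delta$ for spanning trees and spanning planar graphs.

**Corollary 3.** *There is an absolute $c'>0$ such that both conclusions of Theorem 1 hold whenever $G$ has at most $r$ cherries, $1\le r\le c'n^{4/3}$ and $k\le c'n/r^{2/3}$.*

These corollaries answer the two questions of Sudakov and Volec. The next theorem shows that our bounds are sharp or nearly sharp. All implied constants are absolute.

**Theorem 4.**

*(a) Every $n$-vertex graph that contains a cherry and has $\lambda^2\le n$ satisfies $k_{\rm pr}=O(n\ln^3n/\lambda^2)$.*

*(b) If $1\le d\le\Delta$ and $4\le\Delta\le\sqrt{n/3}$, then some $d$-degenerate $n$-vertex graph with maximum degree at most $\Delta$ has $k_{\rm pr}=O(n/(d\Delta))$.*

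*(c) If $4\le\Delta<n$, then every $n$-vertex tree with maximum degree $\Delta$ has $k_{\rm pr}=O(n/\Delta)$, and some such tree has $k_{\rm rb}=O(n/\Delta)$.*

*(d) If $r$ is sufficiently large and $r\le n^{4/3}$, then some $n$-vertex graph with at most $r$ cherries has $k_{\rm pr},k_{\rm rb}=O(n\ln r/r^{2/3})$.*

For graphs that are far from spanning, the spectral condition alone suffices.

**Theorem 5.** *There is an absolute $c>0$ such that both conclusions of Theorem 1 hold for every graph $H$ with at most $cn$ vertices, whenever $k\le cn/\lambda(H)^2$.*

We do not optimise constants. For regular graphs $\lambda=\Delta$, and we recover only the order of magnitude in [3]. We do not know whether the hypothesis $\Delta\le cn/\ln^3n$ or the term $\bar d\Delta$ is needed in Theorem 1.

### 1.3 Method

We divide $V(G)$ into levels using a vector $x$ with $Ax\le O(\lambda)x$. We embed the levels from the top down, each with a local lemma that also limits the damage done to lower levels. The bottom level contains almost all vertices and is embedded by a random bijection.

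Several ingredients have precedents.

- Sudakov and Volec [11] embed a few difficult vertices first, control their monochromatic codegrees, and finish with the method of [3, 10].
- Hayes [7] used spectral weights in place of the maximum degree in the study of Markov chains.
- Lemma 7 is a relative of the partial resampling theorem of Harris and Srinivasan [6], with a distributional bound in the spirit of [5]. We prove it directly.
- The moment calculation in Section 4 follows the approach of [8].

## 2. Local lemmas

We quote one result. Lu and Székely [10] showed that, for the events below, joining two events that involve a common element gives a negative dependency graph. The lopsided local lemma [4] applies when the probabilities in each closed neighbourhood sum to at most $1/4$; see [11, Section 2]. This gives the following.

**Lemma 6.** *Take a uniformly random bijection between two disjoint finite sets. Consider finitely many events of the form "the bijection extends $\tau$", where $\tau$ is a partial injection defined on between one and four elements. Say that such an event involves the elements of the domain and image of $\tau$. Suppose that, for each element, the probabilities of the events involving it sum to at most $1/32$. Then with positive probability no event occurs.*

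The next lemma keeps many sums below $1$ simultaneously.

**Lemma 7.** *Let $(X_v)_{v\in W}$ be finitely many independent random variables with finite ranges, and let $J$ be a finite set disjoint from $W$. Let $(f_a)$ be a finite family of nonnegative random variables. Each $a$ has a set $S_a\subseteq W\cup J$ of size at most $6$, containing exactly one element $j(a)$ of $J$, such that $f_a$ is determined by $(X_v)_{v\in S_a\cap W}$. Suppose that*
$$\sum_{a:\,z\in S_a}\mathbb E f_a\le 2^{-6}\qquad\text{for every }z\in W\cup J.$$
*Then there is a probability distribution $\nu$ on assignments to $(X_v)$ with two properties:*

- *every assignment in its support satisfies $\sum_{a:\,j(a)=j}f_a<1$ for all $j\in J$;*
- *$\nu(\mathcal E)\le2^{|U|}\,\mathbb P(\mathcal E)$ whenever $U\subseteq W$ and the event $\mathcal E$ is determined by $(X_v)_{v\in U}$.*

*Proof.* For $U\subseteq W\cup J$ define
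$$p_j(U)=\max\Big\{0,\ 1-\sum_{a:\,j(a)=j,\ S_a\subseteq U}f_a\Big\},\qquad w(U)=\prod_{j\in J}p_j(U),\qquad Z(U)=\mathbb E\,w(U).$$
Then $w(U)$ is nonincreasing in $U$ and depends only on the variables indexed by $U\cap W$. Also $Z(\emptyset)=1$.

We prove by induction on $|U|$ that $Z(U)\ge Z(U-z)/2$ for all $z\in U$. Telescoping the product gives
$$w(U-z)-w(U)\le\sum_j\big(p_j(U-z)-p_j(U)\big)\prod_{j'\ne j}p_{j'}(U-z).$$
The difference in parentheses is at most the sum of $f_a$ over those $a$ with $j(a)=j$ and $z\in S_a\subseteq U$. The product equals $w(U\setminus\{z,j\})$, which is at most $w(U\setminus S_a)$ for each such $a$. Since $f_a$ and $w(U\setminus S_a)$ are independent,
$$Z(U-z)-Z(U)\le\sum_{a:\,z\in S_a\subseteq U}(\mathbb Ef_a)\,Z(U\setminus S_a)\le2^{-6}\cdot2^5\,Z(U-z).$$
The last step uses the induction hypothesis at most five times. This completes the induction, and in particular $Z(W\cup J)>0$.

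Let $\nu$ have density $w(W\cup J)/Z(W\cup J)$ with respect to $\mathbb P$. The first property is immediate. For the second,
$$\nu(\mathcal E)\le\mathbb P(\mathcal E)\,\frac{Z((W\cup J)\setminus U)}{Z(W\cup J)}\le2^{|U|}\,\mathbb P(\mathcal E).\qquad\square$$

We now iterate Lemma 7 over levels. Fix $\varepsilon=2^{-32}$ for the rest of the paper.

Let $V$ and $Y$ be disjoint finite sets, and call the elements of $V\cup Y$ *sites*. Each site $z$ has a *level* $\ell(z)\in\{0,1,2,\dots\}$, and all sites in $Y$ have level $0$. Write $V_i$, $V_{\ge i}$, $V_{\le i}$ and $V_{>i}$ for the corresponding subsets of $V$. Each site $z$ also has positive numbers $\beta_z(1),\beta_z(2),\dots$ with sum at most $1$.

Let $\phi:V\to Y$ be a uniformly random map, not necessarily injective. Let $\mathbb E_i$ denote conditional expectation given $\phi|_{V_{\ge i}}$. Thus $\mathbb E_if$ can be evaluated at any map defined on $V_{\ge i}$.

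A *term* $T$ consists of:

- a nonempty set $S_T$ of at most five sites, with largest level $h_T\ge1$ (the *height*) and smallest level $b_T$;
- a nonnegative function $f_T(\phi)$ that depends only on the values of $\phi$ on $(S_T\cap V)\cup V_{>h_T}$.

If $i\in\ell(S_T)$ and $i>b_T$, put
$$\pi_T(i)=\max\Big\{\frac1{\varepsilon\beta_z(i)}:\ z\in S_T,\ \ell(z)<i\Big\}.$$
Put $\pi_T(i)=1$ for all other $i$, and let $\Pi_T=\prod_i\pi_T(i)$.

**Lemma 8.** *Suppose that a finite family of terms satisfies*
$$\sum_{T:\,z\in S_T,\ h_T=i}\Pi_T\,\mathbb E_{i+1}f_T\le\varepsilon \tag{1}$$
*for every site $z$, every $i\ge1$ and every value of $\phi$. Then there is a distribution $\mu$ on maps $\psi:V_{\ge1}\to Y$ such that:*

*(i) $\mathbb E_\mu F\le2^{|U|}\,\mathbb EF$ for every nonnegative function $F$ depending only on the values on $U\subseteq V_{\ge1}$;*

*(ii) on the support of $\mu$, we have $f_T<1$ whenever $b_T\ge1$;*

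*(iii) on the support of $\mu$, every site $z$ of level $0$ and every $i\ge1$ satisfy*
$$\sum_{T:\,z\in S_T,\ h_T\ge i}\mathbb E_if_T\le\varepsilon.$$

*Proof.* Write $\Pi_T^{<i}=\prod_{j<i}\pi_T(j)\ge1$. We choose $\psi$ level by level, from the top. Once $\psi$ is defined on $V_{\ge i}$, we require
$$W_z(i):=\sum_{T:\,z\in S_T,\ h_T\ge i}\Pi_T^{<i}\,\mathbb E_if_T\ \le\ \varepsilon\sum_{j\ge i}\beta_z(j)\qquad\text{whenever }\ell(z)<i. \tag{2}$$
This is trivial when $i$ exceeds all levels.

Let $i\ge1$, and suppose that $\psi$ is defined on $V_{>i}$ and satisfies (2) for $i+1$. Call $T$ *active* if $i\in\ell(S_T)$. By (1) and (2), each site $z$ with $\ell(z)\le i$ satisfies
$$\sum_{T\text{ active}:\ z\in S_T}\Pi_T^{<i+1}\,\mathbb E_{i+1}f_T\le W_z(i+1)+\varepsilon\le2\varepsilon. \tag{3}$$

For active $T$, the function $\mathbb E_if_T$ now depends only on $\phi|_{S_T\cap V_i}$. We apply Lemma 7 to the variables $(\phi(v))_{v\in V_i}$. The set $J$ consists of all sites of level less than $i$, together with a new element $j_T$ for each $T$ with $b_T=i$. Each active $T$ supplies functions as follows.

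- If $b_T<i$, then for each $z\in S_T$ with $\ell(z)<i$ it supplies $\Pi_T^{<i}\,\mathbb E_if_T/(\varepsilon\beta_z(i))$, with the set $(S_T\cap V_i)\cup\{z\}$.
- If $b_T=i$, it supplies $\mathbb E_if_T=f_T$, with the set $(S_T\cap V_i)\cup\{j_T\}$.

Each $T$ supplies at most four functions, each with expectation at most $\Pi_T^{<i+1}\mathbb E_{i+1}f_T$. By (3), every sum in the hypothesis of Lemma 7 is at most $8\varepsilon\le2^{-6}$. For the element $j_T$, use (3) at any site of $S_T\cap V_i$.

Choose $\psi|_{V_i}$ from the resulting distribution. Then $f_T<1$ whenever $b_T=i$. For $\ell(z)<i$, the active terms contribute less than $\varepsilon\beta_z(i)$ to $W_z(i)$. An inactive term with $h_T>i$ has $\pi_T(i)=1$ and does not depend on $\phi|_{V_i}$, so it contributes equally to $W_z(i)$ and $W_z(i+1)$. Hence (2) holds for $i$.

This proves (ii), and (2) implies (iii). Given the higher levels, any prescribed values on $U\cap V_i$ are chosen with probability at most $(2/|Y|)^{|U\cap V_i|}$. Multiplying over the levels gives (i). $\square$

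## 3. Embedding the upper levels

In Sections 3 and 4 we prove both parts of Theorem 1 together. Let $V=V(G)$ and $Y=V(K_n)$, and let $\chi$ be the colouring. It is locally $k$-bounded in both cases. Put $D=0$ in case (a) and $D=\bar d$ in case (b). Set
$$R=2^{18},\qquad \Gamma=11/\varepsilon,\qquad L=2R\lambda,\qquad \kappa=L^2k/n.$$
Then $\kappa\le4R^2c$ and $D\Delta k/n\le c$. Since $k\ge1$, we also have $n\ge1/c$. Throughout, $c$ is sufficiently small in terms of the absolute constants $\varepsilon$, $R$ and $\Gamma$.

### 3.1 Levels

Let $s=\sum_{j\ge0}(A/2\lambda)^j\mathbf 1$. Then $s\ge\mathbf 1$ and $As\le2\lambda s$ coordinatewise, and $\|s\|_2\le2\sqrt n$. Define $\ell(v)=\lfloor\log_Rs_v\rfloor$ and $x_v=R^{\ell(v)}$. We obtain
$$\sum_{u\sim v}x_u\le Lx_v\quad(v\in V),\qquad\sum_vx_v^2\le4n. \tag{4}$$
In particular,
$$d(v)\le Lx_v,\qquad q(v)\le L^2x_v,\qquad |V_{\ge1}|\le4n/R^2=\varepsilon n/4.$$

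For $i\ge1$, let $d_i(v)$ be the number of neighbours of $v$ in $V_{\ge i}$. Put
$$\alpha_i=R^{-i}+\frac{R^i}n\sum_{v\in V_{\ge i}}x_v,\qquad\theta_v(i)=\frac{R^i\,d_i(v)}{Lx_v}.$$
Since $\sum_{i\le\ell(u)}R^i\le2x_u$, (4) gives
$$\sum_i\alpha_i\le9,\qquad \sum_i\theta_v(i)\le2,\qquad\theta_v(i)\le1.$$
We may therefore take
$$\beta_v(i)=\frac{\alpha_i+\theta_v(i)}{11}\quad(v\in V),\qquad\beta_y(i)=\frac{\alpha_i}{11}\quad(y\in Y).$$
Every term then satisfies $\pi_T(j)\le\Gamma/\alpha_j\le\Gamma R^j$ for $j\ge1$.

We regard vertices and edges as sets $t$ of size one or two. Let $h(t)=\max_{v\in t}\ell(v)$. Put $\xi(t)=1$ if $t$ is a vertex, and $\xi(t)=\min_{v\in t}x_v$ if $t$ is an edge. We need two observations.

First, suppose that $h(t)\ge h(t')=i\ge1$, and that $S_T$ consists of $(t\cup t')\cap V_{\le i}$ and possibly one site of $Y$. Any vertex of $S_T\cap V$ of level below $i$ is the lower endpoint of $t$ or of $t'$. Therefore
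$$\Pi_T\le\Gamma^3\alpha_i^{-1}\min\{\xi(t),R^i\}\,\xi(t'). \tag{5}$$

Second, suppose that nonnegative weights $p(t)$ satisfy $\sum_{t\ni z}p(t)\le Px_z$ for all $z\in V$. Summing over $z\in V_{\ge i}$ gives
$$\sum_{t:\,h(t)\ge i}p(t)\le Pn\alpha_iR^{-i}. \tag{6}$$
Consequently, for $z\in V_{\le i}$, the following sum over unordered pairs satisfies
$$\sum_{\substack{\{t,t'\}:\ z\in t\cup t'\\ h(t),\,h(t')\ge i}}p(t)p(t')\le PR^i\cdot Pn\alpha_iR^{-i}=P^2n\alpha_i. \tag{7}$$

### 3.2 Conflicts

A *conflict* $Q$ is a pair of distinct edges of $G$, which in case (a) are required to intersect. Write $V(Q)$ for its vertex set. An *end* of $Q$ is a vertex lying in exactly one of its edges.

Let $f_Q$ be the indicator that $\phi$ is injective on $V(Q)$ and maps the two edges to edges of the same colour. Boundedness of $\chi$ gives two facts.

**(F1)** Given all values of $\phi$ except at one end of $Q$, the probability that $f_Q=1$ is at most $k/n$.

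**(F2)** In case (b), if $Q$ consists of disjoint edges, then given all values of $\phi$ outside one of these edges, the probability that $f_Q=1$ is at most $2k/n^2$.

### 3.3 Obstruction of host vertices

Because $G$ is spanning, every vertex of $Y$ must remain usable. For $p,p',y\in Y$ define
$$\sigma(p,y)=\tfrac1n\big|\{y'\in Y\setminus\{p,y\}:\chi(y'p)=\chi(y'y)\}\big|\qquad(p\ne y),$$
$$\rho(p,p',y)=\tfrac1n\big|\{y'\in Y\setminus\{y\}:\chi(y'y)=\chi(pp')\}\big|\qquad(p\ne p').$$
Set $\sigma(y,y)=\rho(p,p,y)=0$, and let $\bar\rho(p,y)=\frac1n\sum_{p'}\rho(p,p',y)$.

The function $\sigma$ is symmetric, is at most $1$, and satisfies $\sum_y\sigma(p,y)\le k$. Also $\rho\le k/n$. In case (b), we have $\sum_y\rho(p,p',y)\le2k/n$, and the average of $\rho(p,p',y)$ over $(p,p')\in Y^2$ is at most $2k/n^2$.

Let $\mathcal F$ be the set of vertices and edges of $G[V_{\ge1}]$. For $y\in Y$, a vertex $u\in\mathcal F$ and an edge $uv\in\mathcal F$, put
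$$g_{u,y}=\frac{q(u)}n\,\sigma(\phi(u),y)+D\,d(u)\,\bar\rho(\phi(u),y),\qquad\omega_u=\frac{(q(u)+2Dd(u))k}n,$$
$$g_{uv,y}=D\,\rho(\phi(u),\phi(v),y),\qquad\omega_{uv}=\frac{2Dk}n.$$
The quantity $g_{t,y}$ measures how much the image of $t$ obstructs the later use of $y$. For every $t\in\mathcal F$, $u\in V$, $y\in Y$ and every $\phi$, the bounds above give
$$\sum_{y'\in Y}g_{t,y'}\le\omega_t,\qquad\mathbb Eg_{t,y}\le\frac{\omega_t}n,\qquad\sum_{t'\ni u}g_{t',y}\le\frac qn+\frac{2D\Delta k}n\le3c. \tag{8}$$
By (4) and $D\le L$, every $z\in V$ satisfies
$$\sum_{t\in\mathcal F:\,z\in t}\xi(t)\,\omega_t\le3\kappa x_z+2\kappa x_z=5\kappa x_z. \tag{9}$$
Finally, define
$$M_y(i)=\sum_{t\in\mathcal F:\,h(t)\ge i}\mathbb E_ig_{t,y}.$$
This depends only on $\phi|_{V_{\ge i}}$.

### 3.4 The terms

We use four types of terms. For each type we bound its contribution to the left side of (1). Only sites $z$ with $\ell(z)\le i$ need to be considered.

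**Type 1: collisions.** For distinct $u,w\in V_{\ge1}$, let $i=\min\{\ell(u),\ell(w)\}$. Take
$$f_T=\mathbf 1[\phi(u)=\phi(w)],\qquad S_T=\{u,w\}\cap V_{\le i}.$$
Here $\Pi_T=1$ and $\mathbb E_{i+1}f_T=1/n$. The contribution is at most $|V_{\ge1}|/n\le\varepsilon/4$.

**Type 2: cherries.** For each cherry $Q$ with centre $v$ and ends $u,w$ such that $i=\min\{\ell(u),\ell(w)\}\ge1$, take
$$f_T=f_Q,\qquad S_T=V(Q)\cap V_{\le i}.$$
By (F1), $\mathbb E_{i+1}f_T\le k/n$. If $\ell(v)\ge i$ then $\Pi_T=1$, and otherwise $\Pi_T=1/(\varepsilon\beta_v(i))$. Since $0<\theta_v(i)\le1$, in both cases
$$\Pi_T\le\frac\Gamma{\theta_v(i)}=\frac{\Gamma Lx_v}{R^i\,d_i(v)}.$$

For each neighbour $v$ of $z$, at most $d_i(v)$ terms of height $i$ have centre $v$ and end $z$. So the sum of $\Pi_T$ over the terms with end $z$ is at most
$$\Gamma LR^{-i}\sum_{v\sim z}x_v\le\Gamma L^2.$$
At most $d_i(z)^2$ terms of height $i$ have centre $z$. Their sum of $\Pi_T$ is at most $\Gamma L\,d_i(z)\le\Gamma L^2$, because $d_i(z)\le Lx_zR^{-i}\le L$. The contribution of Type 2 is therefore at most $2\Gamma\kappa$.

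**Type 3: disjoint edges, in case (b) only.** For each pair $Q=\{e,e'\}$ of disjoint edges with $i=\min\{h(e),h(e')\}\ge1$, take
$$f_T=f_Q,\qquad S_T=V(Q)\cap V_{\le i}.$$
By (F2), $\mathbb E_{i+1}f_T\le2k/n^2$. By (4), we may apply (7) to the edges of $G$ with $p=\xi$ and $P=L$. Together with (5), this bounds the contribution by
$$\Gamma^3\alpha_i^{-1}\cdot L^2n\alpha_i\cdot2k/n^2=2\Gamma^3\kappa.$$

**Type 4: pairs of obstructions.** Take $y\in Y$ and an unordered pair of disjoint $t,t'\in\mathcal F$, labelled so that $h(t)\ge h(t')=i$. Put
$$f_T=\mathbf 1[M_y(i+1)\le1]\;g_{t,y}\,g_{t',y},\qquad S_T=\{y\}\cup\big((t\cup t')\cap V_{\le i}\big).$$
This is a term because the indicator depends only on $\phi|_{V_{>i}}$. Since $t'\subseteq V_{\le i}$ is disjoint from $t$, (8) gives
$$\mathbb E_{i+1}f_T\le\mathbf 1[M_y(i+1)\le1]\;(\mathbb E_{i+1}g_{t,y})\;\frac{\omega_{t'}}n. \tag{10}$$

First consider a site $z\in V$. By (8), the sum of (10) over $y$ is at most $\omega_t\omega_{t'}/n$. By (9), we may apply (6) and (7) with $p(t)=\xi(t)\omega_t$ and $P=5\kappa$. Then (5) and (7) bound the contribution by $25\Gamma^3\kappa^2$.

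Now consider a site $y\in Y$. The contribution vanishes unless $M_y(i+1)\le1$. In that case (6) and (8) give
$$\sum_{t:\,h(t)\ge i}\mathbb E_{i+1}g_{t,y}\le M_y(i+1)+\sum_{t:\,h(t)=i}\frac{\omega_t}n\le1+5\kappa\alpha_iR^{-i}\le2.$$
By (5), (6) and (10), the contribution is at most
$$\Gamma^3\alpha_i^{-1}R^i\cdot2\cdot5\kappa\alpha_iR^{-i}=10\Gamma^3\kappa.$$

For small $c$, the four contributions sum to at most $\varepsilon$. So (1) holds, and Lemma 8 provides a distribution $\mu$.

**Lemma 9.** *Every $\psi$ in the support of $\mu$ has the following properties.*

*(P1) $\psi$ is injective, and $f_Q(\psi)=0$ for every conflict with $V(Q)\subseteq V_{\ge1}$.*

*(P2) For every $w\in V_0$, we have $\sum_{Q:\,w\in V(Q)}\mathbb E_1f_Q\le2\varepsilon$.*

*(P3) For every $y\in Y$, we have $\sum_{t\in\mathcal F}g_{t,y}\le2\sqrt\varepsilon$.*

*Proof.* Property (P1) is Lemma 8(ii) for Types 1–3.

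For (P2), the conflicts that define terms contribute at most $\varepsilon$, by Lemma 8(iii). The remaining conflicts containing $w$ are of two kinds.

- There are at most $q(w)+d(w)^2\le2L^2$ cherries with an end in $V_0$. Each contributes at most $k/n$, by (F1).
- There are at most $d(w)e(G)\le L^2n/2$ disjoint pairs with an edge inside $V_0$. Each contributes at most $2k/n^2$, by (F2).

The total is at most $\varepsilon+3\kappa\le2\varepsilon$.

For (P3), we prove $M_y(i)\le2\sqrt\varepsilon$ by downward induction on $i$. For large $i$ we have $M_y(i)=0$. Suppose that the bound holds for all larger indices. Then, at $\psi$, the indicator equals $1$ in every Type 4 term at $y$ of height at least $i$.

Expand $M_y(i)^2$ as a sum over ordered pairs $(t,t')$. If $t$ and $t'$ are disjoint, then $(\mathbb E_ig_{t,y})(\mathbb E_ig_{t',y})=\mathbb E_if_T$ for the corresponding term $T$. These pairs contribute at most $2\varepsilon$, by Lemma 8(iii). Intersecting pairs, including those with $t=t'$, contribute at most $6cM_y(i)$, by the last inequality in (8). Thus
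$$M_y(i)^2\le2\varepsilon+6cM_y(i),$$
and so $M_y(i)\le\sqrt{2\varepsilon}+6c\le2\sqrt\varepsilon$. The case $i=1$ is (P3). $\square$

**Proof of Theorem 5.** Construct the weights of Section 3.1 for $H$ and multiply them by $R$. Add isolated vertices of weight $1$ to obtain an $n$-vertex graph. Then (4) holds, because $4R^2cn+n\le4n$, and $V(H)=V_{\ge1}$.

Apply Lemma 8 with Types 1–3 only. Their estimates used only (4), (F1), (F2) and the smallness of $\kappa$. As in (P1), any map in the support is the required embedding of $H$. $\square$

## 4. Completing the embedding

A *marked conflict* is a pair $B=(Q,w)$ with $w\in V(Q)\cap V_0$. For $y\in Y$ put
$$\zeta_{B,y}=\mathbb E_1\big[f_Q\,\mathbf 1[\phi(w)=y]\big],\qquad\Lambda_y=\sum_B\zeta_{B,y}.$$
The function $\zeta_{B,y}$ depends only on the values of $\phi$ on $U_B=V(Q)\cap V_{\ge1}$, and $|U_B|\le3$.

**Lemma 10.** *Some $\psi$ in the support of $\mu$ satisfies $\Lambda_y(\psi)\le72\sqrt\varepsilon$ for all $y\in Y$.*

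*Proof.* Fix $y$, write $\zeta_B=\zeta_{B,y}$, and let $m=\lceil\ln n\rceil$. For $U\subseteq V_{\ge1}$, let $I_U$ be the indicator that
$$\sum_{t\in\mathcal F:\,t\subseteq U}g_{t,y}\le2\sqrt\varepsilon.$$
It depends only on $\phi|_U$ and is nonincreasing in $U$. By (P3), it equals $1$ on the support of $\mu$.

We claim that
$$\sum_B\mathbb E\big[\zeta_B\bigm|\phi|_U\big]\le3\sqrt\varepsilon\qquad\text{whenever }|U|\le3m\text{ and }I_U=1. \tag{11}$$
The summand for $B=(Q,w)$ equals $P_B/n$, where
$$P_B=\mathbb P\big(f_Q=1\bigm|\phi|_U,\ \phi(w)=y\big).$$

If $Q$ is a cherry, there are three cases.

1. *Some end lies outside $U\cup\{w\}$.* Then $P_B\le k/n$ by (F1). There are at most $3\sum_v\binom{d(v)}2\le\frac32\lambda^2n$ marked cherries, so the contribution is at most $2\kappa$.

2. *The ends are $w$ and some $u\in U$, and the centre is outside $U$.* Then $P_B=\sigma(\phi(u),y)$. For each $u$ there are at most $q(u)$ such marked cherries.

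3. *Both vertices other than $w$ lie in $U$.* There are at most $2|U|^2\Delta$ choices, so the contribution is at most $2|U|^2\Delta/n$.

In case (b) we must also consider disjoint pairs $Q=\{wb,aa'\}$. There are at most $Dn$ choices for the ordered pair $(w,b)$. If exactly one of $a,a'$ lies in $U$, call it $a$.

4. *$a,a'\notin U$.* Then $P_B\le2k/n^2$ by (F2). There are at most $D^2n^2/2$ choices, so the contribution is at most $\kappa$.

5. *$a\in U$ and $a',b\notin U$.* Then $P_B\le\bar\rho(\phi(a),y)$. For each $a$ there are at most $Dn\,d(a)$ choices.

6. *$a,a'\in U$ and $b\notin U$.* Then $P_B\le\rho(\phi(a),\phi(a'),y)$. For each edge $aa'$ there are at most $Dn$ choices.

7. *$a,b\in U$ and $a'\notin U$.* Then $P_B\le k/n\le1/\Delta$ by (F1). There are at most $|U|^2\Delta^2$ choices, so the contribution is at most $|U|^2\Delta/n$.

8. *$a,a',b\in U$.* There are at most $|U|^3\Delta$ choices, so the contribution is at most $|U|^3\Delta/n$.

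Cases 2, 5 and 6 together contribute at most $\sum_{t\subseteq U}g_{t,y}\le2\sqrt\varepsilon$. Cases 1 and 4 contribute at most $3\kappa$. Cases 3, 7 and 8 contribute at most $4(3m)^3\Delta/n\le864c$, because $m\le2\ln n$ and $\Delta\le cn/\ln^3n$. This proves (11) for small $c$.

For a sequence $B_1,\dots,B_j$ of marked conflicts, with repetitions allowed, write $U_j=U_{B_1}\cup\dots\cup U_{B_j}$. Put
$$\Sigma_j=\sum_{B_1,\dots,B_j}\mathbb E\big[I_{U_j}\,\zeta_{B_1}\cdots\zeta_{B_j}\big],\qquad\Sigma_0=1.$$
For $j<m$, use $I_{U_{j+1}}\le I_{U_j}$, condition on $\phi|_{U_j}$, and sum over $B_{j+1}$ using (11). This gives $\Sigma_{j+1}\le3\sqrt\varepsilon\,\Sigma_j$. By Lemma 8(i),
$$\mathbb E_\mu\Lambda_y^m=\sum_{B_1,\dots,B_m}\mathbb E_\mu\big[I_{U_m}\,\zeta_{B_1}\cdots\zeta_{B_m}\big]\le2^{3m}\,\Sigma_m\le(24\sqrt\varepsilon)^m.$$
Markov's inequality gives $\mu(\Lambda_y>72\sqrt\varepsilon)\le3^{-m}<1/n$. A union bound over $y$ completes the proof. $\square$

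**Proof of Theorem 1.** Fix $\psi$ as in Lemma 10, and let $Y_0=Y\setminus\psi(V_{\ge1})$. By (P1), $|Y_0|=|V_0|\ge(1-\varepsilon)n$. Take a uniformly random bijection $V_0\to Y_0$.

Consider a conflict $Q$ with $j=|V(Q)\cap V_0|\ge1$. For each injection $\tau:V(Q)\cap V_0\to Y_0$ with $f_Q(\psi\cup\tau)=1$, declare it a bad event that the bijection extends $\tau$. Since $j\le4$ and $|V_0|-3\ge n/2$, this event has probability at most $16n^{-j}$.

For fixed $Q$, the sum of $n^{-j}$ over these $\tau$ is at most $\mathbb E_1f_Q$. The sum over those with $\tau(w)=y$ is at most $\zeta_{(Q,w),y}$. By (P2) and Lemma 10, the bad events involving any given element of $V_0\cup Y_0$ therefore have probabilities summing to at most
$$16\cdot72\sqrt\varepsilon=\frac{1152}{65536}<\frac1{32}.$$

By Lemma 6, some bijection avoids all bad events. Together with $\psi$, and by (P1), it gives a bijection $V\to Y$ with $f_Q=0$ for every conflict $Q$. This is a properly coloured copy of $G$ in case (a), and a rainbow copy in case (b). $\square$

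## 5. The corollaries

**Proof of Corollary 2.** We use the known bound $\lambda\le2\sqrt{d\Delta}$ (see [7]). To verify it, orient $G$ with all out-degrees at most $d$, and write $A=N+N^{\mathsf T}$ accordingly. The row sums of $N$ are at most $d$ and its column sums are at most $\Delta$, so $\|N\|\le\sqrt{d\Delta}$.

Also $\bar d\le2d$ and $q\le\Delta^2\le c'^2n$. Finally $\Delta\le11c'n/\ln^3n$, because $\ln^3n\le11\sqrt n$. Theorem 1 applies when $c'$ is small. $\square$

**Proof of Corollary 3.** We have $\sum_vd(v)(d(v)-1)\le2r$. Let $t=\lceil r^{1/3}\rceil$. The edges whose endpoints both have degree at most $t$ form a graph of spectral radius at most $t$. The number of other edges is at most
$$\sum_{v:\,d(v)>t}d(v)\le2r/t.$$
A graph with $e$ edges has spectral radius at most $\sqrt{2e}$. Hence
$$\lambda\le t+2\sqrt{r/t}\le4r^{1/3}.$$

Next, $\Delta\le1+\sqrt{2r}\le3\sqrt r$. By the Cauchy–Schwarz inequality and $n\ge r^{3/4}$,
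$$q\le\Delta+\sqrt{2r\Delta}\le6r^{3/4},\qquad\bar d\le1+\sqrt{2r/n}\le3r^{1/8}.$$
So $\bar d\Delta\le9r^{5/8}$, and $\max\{\lambda^2,\bar d\Delta\}\le16r^{2/3}$. Moreover $q\le6c'^{3/4}n$ and $\Delta\le3\sqrt{c'}\,n^{2/3}$. Theorem 1 applies when $c'$ is small. $\square$

## 6. Sharpness: proof of Theorem 4

We use the standard bound $\mathbb P(X\ge a)\le2^{-a}$, valid for a binomial variable $X$ and $a\ge6\,\mathbb EX$.

We also use the *partition colouring*, as in [11]. Split $V(K_n)$ into $s$ parts of size at most $\lceil n/s\rceil$, and colour each edge by the set of parts it meets. This colouring is locally $\lceil n/s\rceil$-bounded. In a properly coloured subgraph, two vertices with a common neighbour must lie in different parts.

### Part (a)

Let $\tau$ be the maximum of $\mathbf 1_S^{\mathsf T}A\mathbf 1_{S'}/\sqrt{|S||S'|}$ over nonempty $S,S'\subseteq V$. Then $\tau\le\lambda$. We first show that $\tau\ge\lambda/(5J)$, where $J=\lceil\log_2(4\sqrt n)\rceil$.

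Let $z$ be a nonnegative unit eigenvector for $\lambda$. For $0\le j<J$, let $S_j=\{v:2^{-j-1}<z_v\le2^{-j}\}$. Let $z'$ agree with $z$ on $\bigcup_jS_j$ and vanish elsewhere. Then $\|z-z'\|^2\le1/16$, so
$$z'^{\mathsf T}Az'\ge\lambda-2\lambda\|z-z'\|^2\ge\tfrac78\lambda.$$
On the other hand,
$$z'^{\mathsf T}Az'\le\tau\Big(\sum_j2^{-j}\sqrt{|S_j|}\Big)^2\le\tau J\sum_j4^{-j}|S_j|\le4\tau J.$$
This proves the bound on $\tau$.

Put $s=\lfloor\tau^2/(64\ln n)\rfloor$. If $s=0$, then $\lambda^2=O(\ln^3n)$, and the monochromatic colouring proves (a). So assume that $s\ge1$.

Take $S,S'$ attaining $\tau$, with $|S|\le|S'|$. Let $H=G[S\cup S']$ and $h=|S\cup S'|$. By Cauchy–Schwarz,
$$\sum_vd_H(v)^2\ge\tau^2|S'|\ge\tau^2h/2.$$
Since $\binom a2\ge(a^2-1)/4$ and $\tau^2\ge4$, the graph $H$ has at least $\tau^2h/16$ cherries.

Colour the edges of $K_n$ independently and uniformly with $s$ colours. Expose the edges of a fixed copy of $H$ one at a time. Suppose that the colouring so far is proper, and that the next edge meets $a$ earlier edges at one endpoint and $b$ at the other. The colouring stays proper with probability at most
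$$e^{-\max\{a,b\}/s}\le e^{-(a+b)/(2s)}.$$
The numbers $a+b$ sum to the number of cherries of $H$. So the copy is properly coloured with probability at most $e^{-\tau^2h/(32s)}\le n^{-2h}$. There are at most $n^h$ copies.

Since $\tau^2\le n$, we have $n/s\ge64\ln n$. The colouring therefore fails to be locally $6n/s$-bounded with probability at most $n^22^{-6n/s}<1/2$. Hence some locally $6n/s$-bounded colouring has no properly coloured copy of $H$, and so none of $G$. Finally, $6n/s=O(n\ln^3n/\lambda^2)$.

### Part (b)

Choose a prime $p$ with $\Delta/3\le p\le\Delta-1$, and a set $I\subseteq\mathbb F_p$ of size $d'=\min\{d,p\}\ge d/3$. Take the incidence graph between the points of $I\times\mathbb F_p$ and the lines of $\mathbb F_p^2$ that meet this set. It has at most $3\Delta^2\le n$ vertices and maximum degree $p+1\le\Delta$. Add isolated vertices to reach $n$ vertices.

Non-vertical lines have degree $d'$, and deleting them leaves a forest. So the graph is $d$-degenerate. Any two of its $d'p$ points have a common neighbour. Hence the partition colouring with $d'p-1$ parts contains no properly coloured copy, and $k_{\rm pr}=O(n/(d\Delta))$.

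### Part (c)

The partition colouring with $\Delta-1$ parts contains no properly coloured star with $\Delta$ edges. This proves the first assertion.

For the second, take a caterpillar on $n$ vertices with maximum degree $\Delta$ and $p=\lceil(n-2)/(\Delta-1)\rceil\le n/3$ non-leaves. Choose $M\subseteq V(K_n)$ with $|M|=2p+1$, and define colour classes as follows.

- Split the edges inside $M$ into $p$ classes of size $2p+1$.
- For each $y\notin M$, let the edges from $y$ to $M$ form one class.
- Give every other edge its own colour.

This colouring is globally $(2p+1)$-bounded. Suppose that it contains a rainbow copy of the tree, with $p_1$ non-leaves in $M$. At most $p$ leaves in $M$ have their neighbour in $M$. At most $p-p_1$ leaves in $M$ have their neighbour outside $M$. Since the copy is spanning, $|M|\le p_1+p+(p-p_1)=2p$, a contradiction. Thus $k_{\rm rb}\le2p=O(n/\Delta)$.

### Part (d)

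Let $t=\lfloor r^{1/3}\rfloor$, and let $G$ be $K_t$ together with isolated vertices. It has at most $r$ cherries. For local bounds this example is due to [1]. The following argument covers both settings.

Put $N=t^2\le n$ and $s=\big\lfloor\binom{t-1}3/(2t\ln t)\big\rfloor$. Let $\chi_0$ be a uniformly random colouring of the pairs of $[N]$ with colours $1,\dots,s$. Call a subset of $[N]$ *good* if it contains no $a<b<b'$ with $\chi_0(ab)=\chi_0(ab')$.

A given set of size $t-1$ is good with probability at most $\exp(-\binom{t-1}3/s)\le t^{-2t}$, and there are at most $t^{2t-2}$ such sets. Also $N/s\ge12\ln t$. So, for large $t$, we can fix $\chi_0$ that is locally $6N/s$-bounded and has no good set of size $t-1$.

Split $[n]$ into consecutive intervals $Y_1,\dots,Y_N$ of size at most $2n/N$. Let $\chi$ give colour $\chi_0(ab)$ to the edges between $Y_a$ and $Y_b$, and colour $0$ to the edges inside an interval. Define
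$$\chi'(yy')=\big(\min\{y,y'\},\,\chi(yy')\big).$$
Then $\chi$ is locally $12n/s$-bounded and $\chi'$ is globally $12n/s$-bounded.

Suppose that $y_1<\dots<y_t$ span a clique that is properly coloured under $\chi$ or rainbow under $\chi'$. In either case, $\chi(y_ay_b)\ne\chi(y_ay_{b'})$ whenever $a<b<b'$. Taking $a=1$ shows that $y_2,\dots,y_t$ lie in distinct intervals. The indices of these intervals then form a good set of size $t-1$, a contradiction. Since $12n/s=O(n\ln r/r^{2/3})$, this proves (d). $\square$
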